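\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Supp}{\mathrm{Supp}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\oL}{\overline{\Lambda}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{CLASSIFICATION OF MULTIPLICITY FREE SIMPLE GRADED LIE ALGEBRAS WITH A NON-ZERO NEUTRAL COMPONENT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be any abelian group. We classify the simple $\Lambda$-graded complex Lie algebras $\cL=\bigoplus_\lambda\cL_\lambda$ with $\dim\cL_\lambda\leq 1$ for all $\lambda$ and $\cL_0\neq0$. Iohara and Mathieu treated the case where $\Lambda=\Z^n$ and every component has dimension exactly one. The list consists of three families of Lie algebras of Poisson brackets in two variables, and of loop algebras built on $\fsl(3)$ or on the Tits--Kantor--Koecher algebras of two explicit families of Jordan algebras.
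\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The result}
The ground field is $\C$. Let $\Lambda$ be an abelian group. A $\Lambda$-graded Lie algebra $\cL$ is \emph{simple graded} if it is not abelian and its only graded ideals are $0$ and $\cL$. As in \cite{IM1}, let $\cG'(\Lambda)$ be the class of simple graded Lie algebras such that
\begin{enumerate}
\item[(i)] $\dim\cL_\lambda\leq1$ for all $\lambda$,
\item[(ii)] $\cL_0\neq0$,
\item[(iii)] the support of $\cL$ generates $\Lambda$.
\end{enumerate}
Condition (iii) is only a normalization. The subclass $\cG(\Lambda)$ is defined by $\dim\cL_\lambda=1$ for all $\lambda$.

Motivated by a question of Gelfand and Kirillov, Iohara and Mathieu \cite{IM1} classified $\cG(\Z^n)$. Two hypotheses of their theorem are removed here: the support may be any subset, and the group may have torsion and infinite rank.

For an additive map $p:\Lambda\to Q$ and a $Q$-graded Lie algebra $\g$, write $p^*\g=\bigoplus_{\lambda}\g_{p(\lambda)}\otimes e^\lambda\subset\g\otimes\C[\Lambda]$. The other notation in the statement is defined in Section \ref{defs}.

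\medskip
\noindent\textbf{Main Theorem.} \emph{Let $\Lambda$ be an abelian group. Up to graded isomorphism, the members of $\cG'(\Lambda)$ are exactly the following:
\begin{enumerate}
\item[(a)] the algebras $W_\pi$, $W^+_\pi$ and $H_\pi$, for additive maps $\pi:\Lambda\to\C^2$;
\item[(b)] the algebras $p^*\g$, where $p:\Lambda\to Q$ is onto and $\g$ is one of $\fsl(3)$, $\fsl(2,J(X))$, $\fsl(2,J(F,q))$, with a standard $Q$-gradation.
\end{enumerate}}

\noindent\textbf{Corollary.} \emph{For any abelian group $\Lambda$, the members of $\cG(\Lambda)$ are the $W_\pi$ with $2\rho\notin\pi(\Lambda)$, and the $p^*\g$ with $p$ onto, where $\g$ is $\fsl(2)$ graded by $\Z/3\Z$ or $\fsl(3)$ graded by $\Z/8\Z$, the gradations being standard.}

\medskip
For $\Lambda=\Z^n$, the Corollary is the Main Theorem of \cite{IM1}; the last two cases give $A_1^{(1)}$, $A_2^{(2)}$ and their imprimitive forms. Our proof does not use that theorem. Nothing is claimed when $\cL_0=0$, as happens for the algebra with bracket $[L_\lambda,L_\mu]=\det(\lambda,\mu)L_{\lambda+\mu}$, $\lambda,\mu\in\Z^2\setminus\{0\}$.

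\subsection{The Lie algebras of the list}\label{defs}

\emph{The algebras $W_\pi$, $W_\pi^+$ and $H_\pi$.}
Let $\cP$ be the $\C^2$-graded Lie algebra with basis $E_{(u,v)}=x^{u+1}y^{v+1}$, for $(u,v)\in\C^2$, and bracket $\{f,g\}=f_yg_x-f_xg_y$. Set $\rho=(1,1)$. The element $E_{-\rho}=1$ is central, and $E_{-2\rho}$ never occurs in a bracket. Consider three subalgebras of $\cP/\C$:
\begin{itemize}
\item $\cP^\circ$, spanned by all $E_{(u,v)}$ except $E_{-2\rho}$;
\item $\cP^+$, spanned by the $E_{(u,v)}$ with $v\in\Z_{\geq-1}$;
\item $\mathcal H=\C[x,y]/\C$.
\end{itemize}
Let $\pi=(u,v):\Lambda\to\C^2$ be additive, with $\pi(\Lambda)\not\subset\C\rho$. Set
\[
W_\pi=\pi^*\cP^\circ,\qquad W_\pi^+=\pi^*\cP^+\ \text{ if } v(\Lambda)=\Z,\qquad H_\pi=\pi^*\mathcal H\ \text{ if }\pi(\Lambda)=\Z^2 .
\]
When $2\rho\notin\pi(\Lambda)$, the first one is the algebra $W_\pi$ of \cite{IM1}. The second family contains $\mathrm{Der}\,\C[z]$.

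\smallskip
\emph{The algebra $\fsl(3)$.}
Under a principal $\fsl(2)$, it is the sum of two simple modules, of dimensions $3$ and $5$. The eight weight spaces of these modules are its \emph{standard lines}.

\smallskip
\emph{The algebras $\fsl(2,J)$.}
For a set $X$, possibly empty, let $J(X)$ be the Jordan algebra with basis $1$, $(x_i)_{i\in X}$ and product $x_ix_j=\delta_{ij}$. It is graded by $\F_2^{(X)}$.

Let $q$ be a quadratic form on an $\F_2$-vector space $F$, whose zeros span $F$. Choose a bilinear form $b$ with $b(\tau,\tau)=q(\tau)$, and consider the associative algebra with basis $(y_\tau)_{\tau\in F}$ and product $y_\sigma y_\tau=(-1)^{b(\sigma,\tau)}y_{\sigma+\tau}$. The $y_\tau$ with $q(\tau)=0$ form a basis of an $F$-graded Jordan algebra $J(F,q)$.

In both cases, let $\fsl(2,J)=\fsl(2)\otimes J\oplus\mathrm{Inn}\,J$ be the Tits--Kantor--Koecher algebra. It is graded by $\Z\times\F_2^{(X)}$, respectively by $\Z\times F$. The components have dimension $\leq1$, because the homogeneous inner derivations have degrees outside the support of $J$, and two of the same degree are proportional. The non-zero components are the \emph{standard lines}. For example $\fsl(2,J(X))=\mathfrak{so}(|X|+3)$ for finite $X$.

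\smallskip
A $Q$-gradation of one of these algebras is \emph{standard} if its non-zero components are the standard lines and its support generates $Q$.

\subsection{Earlier work}
For $\Lambda=\Z$ the result follows from Mathieu's work \cite{M1,M2}. The closest earlier paper is \cite{IM1}, where $\cG'(\Z^n)$ appears as an auxiliary class. It is shown there that its members on which $\ad\cL_0$ has bounded spectrum are pull-backs of finite dimensional simple Lie algebras. These are listed only for the class $\cG$, and the unbounded case is treated only for $\cG$.

The algebras themselves are known. Those in (a) are of Block or Hamiltonian type \cite{B,DZ}. The Jordan algebras in (b) come from Jordan tori \cite{Y,AYY}; see also \cite{E} for the finite dimensional gradations. What is new is that the list is complete.

Related classifications start from more structure. A Virasoro subalgebra is assumed in the work on $\Z^2$-graded algebras \cite{OZ,SZZ}, and in the recent solution \cite{CLY} of the Kac--van de Leur conjecture, where the eigenspaces of $\ad L_0$ are moreover finite dimensional. Simple $\Z$-graded Lie conformal algebras with components of rank at most one are classified in \cite{X,XYL}. Simple $\Z^n$-graded Lie algebras satisfying a Noetherian condition are classified in \cite{M3}.

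\subsection{Plan of the paper}
There are three parts, and Part $i$ ends with Theorem $i$. Theorem 1 shows that either $\cL$ is locally finite under each of its graded $\fsl(2)$-subalgebras (the \emph{integrable} case), or one of them extends to $\mathrm{Der}\,\C[z]$. Theorem 2 gives the list (b) in the first case. Theorem 3 gives the list (a) in the second.

The proof of Theorem 3 in \cite{IM1} decomposes $\cL$ under the Witt algebra $\mathrm{Der}\,\C[z^{\pm1}]$. That subalgebra need not exist here. Instead we use only the vectors of very large weight. Among them the structure constants turn out to be rational functions, and on a suitable cone they are those of $\cP$. As $\cL$ acts faithfully on the germs along this cone, it embeds in $\pi^*(\cP/\C)$.

\subsection{Origin of the tools}
The division into two cases comes from \cite{IM1}. So do Lemmas \ref{gen} and \ref{supp}, and the ideas of Lemmas \ref{inj}, \ref{main}, \ref{cent}, \ref{pair} and \ref{cocycle}, and of the first step of Lemma \ref{heis}. Germs of equivariant bilinear maps were introduced in \cite{IM2}. Lemma \ref{dens} is a germ version of the Kaplansky--Santharoubane theorem \cite{KS}, and the list in Lemma \ref{groz} is Grozman's \cite{G}; see also \cite{IM2}. All these lemmas are proved below. Besides the standard theory of finite dimensional Lie and Jordan algebras, we only quote a theorem of Tits and one of Zelmanov, both stated in Section \ref{types}.

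\part{The two cases}

\section{Conventions}\label{conv}
Let $\cL\in\cG'(\Lambda)$ have support $S$. Let $L_\lambda$ be a basis of $\cL_\lambda$ for $\lambda\in S$, and set $L_\lambda=0$ otherwise. Put $h=L_0$ and define $l:S\to\C$ by $[h,L_\lambda]=l(\lambda)L_\lambda$. The graded dual $\cL'$ is a simple graded module, and $h^*\in\cL'$ is the coefficient of $h$.

Giving $L_\lambda$ the degree $(\lambda,l(\lambda))$ defines a gradation, with the same homogeneous lines, by the subgroup of $\Lambda\times\C$ which these degrees generate. \emph{Until Section \ref{end}, $\Lambda$ is replaced by this group.} Thus $l$ is an additive function on $\Lambda$. Set
\[
\Pi=\{\lambda\mid[L_\lambda,L_{-\lambda}]\neq0\},\qquad
\Sigma=\{\lambda\in\Pi\mid l(\lambda)\neq0\},\qquad
\cL^\times=\bigoplus_{l(\lambda)\neq0}\cL_\lambda .
\]
We shall use that every abelian extension of an abelian group by $\C^*$ splits, since $\C^*$ is divisible.

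\begin{lemma}\label{gen}
The set $\Pi$ generates $\Lambda$, we have $\cL=\cL^\times+[\cL^\times,\cL^\times]$, and $\Sigma\neq\emptyset$.
\end{lemma}
\begin{proof}
If $\cL=A\oplus B$ and $[A,B]\subset B$, then $B+[B,B]$ is an ideal. Take for $B$ the sum of the $\cL_\lambda$ with $\lambda$ outside the group generated by $\Pi$. The ideal does not contain $h$, so $B=0$. Next take $B=\cL^\times$, which is not zero since $h$ is not central. The ideal is then $\cL$, and so $h\in[\cL^\times,\cL^\times]$.
\end{proof}

For $\alpha\in\Sigma$, the algebra $\s(\alpha)=\cL_{-\alpha}\oplus\cL_0\oplus\cL_\alpha$ is isomorphic to $\fsl(2)$. The $\s(\alpha)$-modules $\bigoplus_{n}\cL_{\lambda+n\alpha}$ are the \emph{$\alpha$-strings}. A subset of $\Lambda$ is \emph{$\alpha$-finite} if it meets each coset of $\Z\alpha$ in a finite set.

\begin{lemma}\label{supp}
Let $m$ run over the non-zero homogeneous vectors of $\cL$, or over those of $\cL'$. If $\Supp(\cL\cdot m)$ is $\alpha$-finite for one $m$, then it is so for all $m$.
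\end{lemma}
\begin{proof}
We have $\cL\cdot xm\subset x\cdot\cL m+\cL m$. So the vectors with this property span a graded submodule.
\end{proof}

\section{Rank one subalgebras}
Fix $\alpha\in\Sigma$. Normalize $h=e_0$ and $e_{\pm1}\in\cL_{\pm\alpha}$ by $l(\alpha)=1$ and $[e_{-1},e_1]=2h$. For an $\alpha$-string $\cM$, let $\cM_t$ be the eigenspace of $h$ for $t$. It has dimension $\leq1$. The notation $t\gg0$ means that $\Re t$ is large, $t$ staying in the relevant coset of $\Z$.

\begin{lemma}\label{ends}
Either $\cM_t=0$ for $t\gg0$, or for $t\gg0$ there is a basis $u_t$ of $\cM_t$ with
\[
e_{-1}u_t=u_{t-1},\qquad e_1u_t=(t(t+1)-\kappa)\,u_{t+1},
\]
where $\kappa$ is a constant. The same holds for $t\ll0$.
\end{lemma}
\begin{proof}
Let $p(t)$ be the trace of $e_{-1}e_1$ on $\cM_t$. Then $p(t)-p(t-1)=2t$ whenever $\cM_t\neq0$. Suppose $\cM_{t_0}\neq0$, $p(t_0)=0$ and $\Re t_0>0$. By descending induction, $p(t)=(t-t_0)(t+t_0+1)\neq0$ for all $t\in t_0-\Z_{>0}$ with $\Re t>0$. Hence there is at most one such $t_0$. So for $t\gg0$, $\cM_t\neq0$ implies $p(t)\neq0$, and the assertion follows. For $t\ll0$, exchange $\alpha$ and $-\alpha$.
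\end{proof}

\begin{lemma}\label{inj}
If $\cL_{2\alpha}=0$, then $\cL_{n\alpha}=0$ for all $n\geq2$. Otherwise the $\cL_{n\alpha}$, $n\geq-1$, have bases $e_n$ with $[e_n,e_m]=(m-n)e_{n+m}$.
\end{lemma}
\begin{proof}
\emph{Step 1:} We claim that $\ad e_{-1}$ is injective on $\cL_{p\alpha}$ for $p\geq2$. Suppose that it kills $x=L_{p\alpha}\neq0$. Then $x$ generates a simple lowest weight Verma module over $\s(\alpha)$. So $\cL_{n\alpha}\neq0$ for $n\geq p$, and $\ad e_{-1}$ is injective on $\cL_{n\alpha}$ for $n>p$. As $e_{-1}$ commutes with $[[e_1,x],x]$, this element is zero.

On an infinite end of a string, $x$ commutes with $e_{-1}$, so $xu_t=au_{t+p}$ for a constant $a$. Then $[[e_1,x],x]u_t=2a^2p^2u_{t+2p+1}$, whence $a=0$. Thus $\Supp[\cL,x]$ is $\alpha$-finite, whereas $\Supp[\cL,h]$ is not. This contradicts Lemma \ref{supp}.

\emph{Step 2:} The first assertion follows. If $\cL_{2\alpha}\neq0$, then in the notation of the previous proof $p(1)=0$ and $p(n)=n(n+1)-2\neq0$ for $n\geq2$. So all $\cL_{n\alpha}$, $n\geq2$, are non-zero. Define $e_n$ by $[e_{-1},e_n]=(n+1)e_{n-1}$. The relations follow by induction on $n+m$, by applying $\ad e_{-1}$.
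\end{proof}

\begin{lemma}\label{bounded}
If $\cL_{2\alpha}=0$, then every $\alpha$-string vanishes for $t\gg0$.
\end{lemma}
\begin{proof}
\emph{Step 1:} We claim that $\Pi$ is $\alpha$-finite. Otherwise, since $\Pi=-\Pi$, there is $\beta$ such that $\beta+m\alpha\in\Pi$ for infinitely many $m>0$. Set $x_n=L_{\beta+n\alpha}$ and $y_n=L_{-\beta-n\alpha}$. Then $x_n\neq0$ for $n\gg0$, and $[y_m,x_n]=0$ for $n\geq m+2$. If $\beta+m\alpha\in\Pi$ and $n\gg0$, we get
\[
[y_m,[x_m,x_n]]=[[y_m,x_m],x_n]\neq0 .
\]
Take two such integers $m$ and $m'\geq m+2$, take $n\gg0$, and set $n'=n+m-m'$. The vectors $[x_m,x_n]$ and $[x_{m'},x_{n'}]$ are non-zero and have the same degree. But $y_m$ commutes with the second and not with the first, which is absurd.

\emph{Step 2:} We have $\Supp(\cL\cdot h^*)=\Pi$. So by Lemma \ref{supp}, $\Supp(\cL\cdot\xi)$ is $\alpha$-finite for every homogeneous $\xi\in\cL'$. Let $N\subset\cL'$ be the space of vectors killed by a power of $e_{-1}$. For homogeneous $\xi\in N$ and $y\in\cL$,
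\[
e_{-1}^n\,y\,\xi=\sum_k\binom nk\bigl((\ad e_{-1})^{n-k}y\bigr)\,e_{-1}^k\xi .
\]
Only boundedly many $k$ contribute, and each term vanishes for $n\gg0$. So $N$ is a graded submodule. It contains $h^*$ because $\cL_{2\alpha}=0$, so $N=\cL'$. This is incompatible with the second alternative of Lemma \ref{ends}.
\end{proof}

Call $\cL$ \emph{integrable} if $\cL_{2\alpha}=0$ for all $\alpha\in\Sigma$. By Lemma \ref{main} below, this is equivalent to the boundedness of $l$ on $S$, which is the definition in \cite{IM1}. Applying Lemmas \ref{inj} and \ref{bounded} to $\pm\alpha$, we obtain:

\begin{thm}\label{th1}
If $\cL$ is integrable, then for each $\alpha\in\Sigma$ all $\alpha$-strings are finite dimensional and $\bigoplus_n\cL_{n\alpha}=\s(\alpha)$. Otherwise, $\bigoplus_{n\geq-1}\cL_{n\alpha}\simeq\mathrm{Der}\,\C[z]$ for some $\alpha\in\Sigma$.
\end{thm}

\part{The integrable case}

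\section{The set $\Sigma$}
In this part $\cL$ is integrable. For $\alpha,\beta\in\Sigma$, both $2l(\beta)/l(\alpha)$ and $2l(\alpha)/l(\beta)$ are integers. So $h$ can be normalized to have $1\in l(\Sigma)\subset\{\pm1,\pm2\}$, and then $l(\Lambda)=\Z$ by Lemma \ref{gen}. An upper index $i$ selects the part where $l=i$, as in $\cL^i$, $S^i$, $\Sigma^i$, $\Lambda^0$.

For $a\in\Sigma^1$, each non-zero $a$-string is a simple module and contains a unique $\cL_\gamma$ with $\gamma\in S^0$. Write its dimension as $2m(a,\gamma)+1$. It follows that $\ad L_a$ is injective on $\cL^{-1}$, and that $\cL^{>0}$ and $\cL^{<0}$ are generated by $\cL^1$ and $\cL^{-1}$. Lemma \ref{gen} then gives $\cL^0=[\cL^1,\cL^{-1}]$.

For $a\in\Sigma$, let $s_a$ be the Weyl automorphism of $\cL$ defined by $\s(a)$. It maps $\cL_\lambda$ to $\cL_{\lambda-2l(\lambda)a/l(a)}$. For $a\in\Sigma^1$ and $\gamma\in S^0$, it acts on $\cL_\gamma$ by $(-1)^{m(a,\gamma)}$.

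For $a\in\Sigma^1$, the bracket maps the $a$-strings through $\gamma$ and $-\gamma$ into $\s(a)$. Put $m=m(a,\gamma)$ and $m'=m(a,-\gamma)$. If this map is not zero, the Clebsch--Gordan formula (see \cite[\S5]{IM1}) leaves two possibilities:
\begin{enumerate}
\item[(C1)] $m=m'$, and $\gamma+ja\in\Pi$ exactly when $0<|j|\leq m$;
\item[(C2)] $|m-m'|=1$, and $\gamma+ja\in\Pi$ exactly when $|j|\leq\min(m,m')$.
\end{enumerate}

\begin{lemma}\label{heis}
We have $\Pi=\Sigma$. Hence (C2) never occurs.
\end{lemma}
\begin{proof}
Suppose $\gamma\in\Pi$ and $l(\gamma)=0$. Choose $x\in\cL_\gamma$ and $y\in\cL_{-\gamma}$ with $[y,x]=h$. Then (C2) holds for every $a\in\Sigma^1$.

\emph{Step 1:} We claim that $\{m,m'\}=\{0,1\}$. Otherwise we may assume $m\geq2$. Then $\gamma+a\in\Sigma$ and $z=L_{\gamma+2a}\neq0$. Now $[x,z]\in\cL_{2(\gamma+a)}=0$ and $[y,z]\in\cL_{2a}=0$, which contradicts $[h,z]=2z$.

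\emph{Step 2:} Write $x=[x_1,x_2]$ with homogeneous $x_1\in\cL^1$ and $x_2\in\cL^{-1}$. Since $[[x_1,x_2],y]\neq0$, the Jacobi identity shows that $x_1$ or $x_2$ has its degree in $\Sigma$. So $m(a,\gamma)=1$ for some $a\in\Sigma^1$, and $y$ commutes with $\s(a)$. In the same way, $x$ commutes with $\s(b)$ for some $b\in\Sigma^1$.

\emph{Step 3:} As $[y,L_{-a}]=0$, we have $(\ad x)^nL_{-a}\neq0$ for all $n\geq0$. Hence
\[
z_n=(\ad x)^n[L_b,L_{-a}]=[L_b,(\ad x)^nL_{-a}]\neq0 .
\]
Set $m_n=m(a,b-a+n\gamma)$. Since $s_ax=-x$, the parity of $m_n$ alternates. So $m_n\geq1$, that is $L_{b+n\gamma}\neq0$, for some $n\geq1$. Because $[y,x]$ acts on this vector by $1$, the map $\ad y:\cL_{b+(k+1)\gamma}\to\cL_{b+k\gamma}$ is non-zero for $k=n$ or for $k=n-1$. As $y$ commutes with $\s(a)$, it induces an isomorphism of $a$-strings. Thus $m_{k+1}=m_k$, a contradiction.
\end{proof}

\begin{lemma}\label{main}
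We have $S^i=\Sigma^i$ for all $i\neq0$. In particular $|l|\leq2$ on $S$.
\end{lemma}
\begin{proof}
The stabilizer $\cK=\bigoplus_{\lambda\notin\Pi}\cL_\lambda$ of $h^*$ is a subalgebra, and it contains $\cL^0$. By (C1), $[L_{\pm a},\cK^i]\subset\cK$ for $a\in\Sigma^1$ and $i\neq0$. Since $\cK$ is a subalgebra, $[\cL^{\pm1},\cK^i]\subset\cK$ for $i\neq0$.

So $\cK^{>0}$ is an $\cL^{\geq0}$-module. The ideal which it generates meets $\cL^0$ in $\sum_{i>0}(\ad\cL^{-1})^i\cK^i\subset[\cL^{-1},\cK^1]$. This space does not contain $h$. Hence $\cK^{>0}=0$, and likewise $\cK^{<0}=0$.
\end{proof}

The \emph{type} of $\cL$ is the maximum $N\in\{1,2\}$ of $l$ on $S$. Fix $a\in S^1$ and set
\[
T=S^1-a,\qquad U=S^2-2a .
\]
Then $T$ generates $\Lambda^0$, and $S^0=T-T$. Moreover
\begin{equation}\label{TU}
\begin{gathered}
0\in T=-T,\qquad U=-U,\qquad U+T\subset T,\qquad 2T\cap U=\emptyset,\\
T+2\Lambda^0=T,\qquad U+4\Lambda^0=U .
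\end{gathered}
\end{equation}
Indeed, the symmetries come from (C1). The inclusion holds because $s_b$ maps $S^{-1}$ onto $b-S^1$, for $b\in S^2$. The next relation expresses integrability. Finally $s_{a+\tau}s_a$ translates $S^i$ by $2i\tau$, for $\tau\in T$.

\section{The centroid}
Set $M=\{\zeta\in\Lambda^0\mid T+\zeta=T,\ U+\zeta=U\}$.

\begin{lemma}\label{cent}
Let $p:\Lambda\to\Lambda/M$ be the projection. Then $\cL\simeq p^*\g$, where $\g\in\cG'(\Lambda/M)$ is integrable and its own group $M$ is trivial.
\end{lemma}
\begin{proof}
\emph{Step 1:} Let $\zeta\in M$ and $z=L_\zeta$. For all $b\in S^1$ and $\eta\in S^0$, we have $m(b,\zeta)=1$ and $m(b,\eta+\zeta)=m(b,\eta)$. So $s_b$ acts by opposite signs on $[z,L_\eta]$ and on $L_{\eta+\zeta}$. Hence $[z,\cL^0]=0$.

For $b\in S^N$, the $b$-string through $\zeta$ is simple and contains $L_{b+\zeta}\neq0$. So $[z,L_b]\neq0$. Thus $\ad z$ is a non-zero endomorphism of degree $\zeta$ of the $\cL^{\geq0}$-module $\cL^N$.

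Now $\cL$ is the quotient of $\mathrm{Ind}_{\cL^{\geq0}}^{\cL}\cL^N$ by its largest graded submodule lying in the part $l<N$. So this endomorphism extends to an element of degree $\zeta$ of the centroid $\mathrm{End}_{\cL}\,\cL$.

\emph{Step 2:} The non-zero homogeneous elements of the centroid are invertible. They commute because $\cL$ is perfect, and they are determined by their value at $h$. So those with degree in $M$ form an abelian extension of $M$ by $\C^*$. Choose a splitting $\zeta\mapsto c_\zeta$ and set $\g=\cL/\sum_\zeta(c_\zeta-1)\cL$. Each $\cL_\lambda$ maps isomorphically onto $\g_{p(\lambda)}$, which proves the lemma.
\end{proof}

\section{The two types}\label{types}

\begin{lemma}\label{G2}
Let $\eta\in U$ and $\zeta\in T$, and let $\Gamma$ be the group which they generate. Then $\Gamma\subset T$. If $U\cap\Gamma$ is a union of cosets of $2\Gamma$, then exactly one of $\zeta$ and $\zeta+\eta$ belongs to $U$.
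\end{lemma}
\begin{proof}
By \eqref{TU}, $T$ contains $0,\eta,\zeta,\eta+\zeta$, hence $\Gamma$. The subalgebra $\bigoplus_{\lambda\in\Z a+\Gamma}\cL_\lambda$ is simple graded. Indeed $[L_a,L_\gamma]\neq0$ for $\gamma\in\Gamma$, so a non-zero graded ideal contains an element with $l\neq0$. It then contains $h$, hence all elements with $l\neq0$, and these generate the subalgebra.

Suppose that the conclusion fails. Since $0\notin U$ and $\eta\in U$, the group $V=\Gamma/2\Gamma$ has order $4$, and $U\cap\Gamma$ consists of one or three cosets. Lemma \ref{cent}, applied to the subalgebra, gives a simple graded algebra $\g$ with $\dim\g^0=\dim\g^{\pm1}=4$ and $\dim\g^{\pm2}\in\{1,3\}$. Its dimension is $14$ or $18$.

The radical of $\g$ is graded, so $\g$ is semisimple. The character group $\widehat V$ permutes its simple factors transitively. There is no simple Lie algebra of dimension $7$, $9$ or $18$, so $\g=G_2$.

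Then $\widehat V$ lies in the centralizer of $h$ in $\mathrm{Aut}\,\g$. This is a Levi subgroup of dimension $4$, isomorphic to $GL(2)$. So $\widehat V$ lies in a maximal torus and fixes a plane of $\g^0$. This contradicts $\dim\g_0=1$.
\end{proof}

\begin{lemma}\label{type2}
If $\cL$ has type $2$ and $M=0$, then $\cL\simeq\fsl(3)$ with its standard lines.
\end{lemma}
\begin{proof}
\emph{Step 1:} We claim that $U+2\Lambda^0=U$. Let $\eta\in U$ and $\tau\in T$, and let $\Gamma$ be generated by $\eta$ and $\zeta=2\tau$. Consider $\mu=n\eta+k\zeta$.

If $n$ is even, then $\mu\in2T$ by the first assertion of Lemma \ref{G2}, so $\mu\notin U$. If $n$ is odd, then $\mu+2\eta\equiv-\mu$ modulo $4\Lambda^0$, so $\mu\in U$ if and only if $\mu+2\eta\in U$. Since also $2\zeta\in4\Lambda^0$, the set $U\cap\Gamma$ is a union of cosets of $2\Gamma$. As $\zeta\notin U$, Lemma \ref{G2} gives $\eta+2\tau\in U$. The claim follows, since $T=-T$ generates $\Lambda^0$.

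\emph{Step 2:} Hence $2\Lambda^0\subset M=0$, and Lemma \ref{G2} applies to all $\eta\in U$ and $\zeta\in T$. So $T$ is the disjoint union of $U$ and $U+\eta$, for every $\eta\in U$. Therefore $H=T\setminus U$ equals $U+U$ and is a group. Moreover $U=H+\eta$, so $H\subset M=0$.

Thus $U=\{\eta\}$ and $T=\{0,\eta\}$. The algebra $\cL$ is semisimple of dimension $8$, and it is the sum of two $a$-strings, of dimensions $3$ and $5$.
\end{proof}

For type $1$ we use two known theorems.

\smallskip\noindent
\textbf{Theorem} (Tits \cite{T}; see \cite[\S8]{IM1}). \emph{Let $(e,2h,f)$ be an $\fsl(2)$-triple in a centerless Lie algebra $\cL$. Assume that $\cL=\cL^{-1}\oplus\cL^0\oplus\cL^1$ under $\ad h$, and that $\cL^0=[\cL^1,\cL^{-1}]$. Then $J=\cL^1$, with product $xy=\frac12[[x,f],y]$, is a Jordan algebra with unit $e$, and $\cL\simeq\fsl(2,J)$.}

\smallskip\noindent
\textbf{Theorem} (Zelmanov \cite{Z}; see \cite{Mc}). \emph{A simple unital Jordan $\C$-algebra is the Jordan algebra of a symmetric bilinear form over its center, or an Albert algebra over its center, or the algebra of all symmetric elements of an associative $\C$-algebra with involution.}

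\begin{lemma}\label{type1}
If $\cL$ has type $1$ and $M=0$, then $\cL$ is some $\fsl(2,J(X))$ or $\fsl(2,J(F,q))$, with its standard lines.
\end{lemma}
\begin{proof}
\emph{Step 1:} By \eqref{TU}, $2\Lambda^0=0$. Apply Tits' theorem to $\s(a)$. The algebra $J$ has a basis $x_\tau\in\cL_{a+\tau}$, $\tau\in T$. We have $x_\sigma x_\tau\neq0$ if and only if $m(a+\tau,\sigma)=1$, that is $\sigma+\tau\in T$. So we can normalize $x_0=1$ and $x_\tau^2=1$.

The map $\theta_\tau:x\mapsto2x_\tau(x_\tau x)-x$ is then an involutive automorphism of $J$. It fixes $x_\sigma$ if $\sigma+\tau\in T$, and changes its sign otherwise. Since $M=0$, only $x_0$ is fixed by all the $\theta_\tau$.

Suppose that $x_\sigma$ and $x_{\sigma'}$ have the same eigenvalues under all $\theta_\tau$. Taking $\tau=\sigma$ gives $x_\sigma x_{\sigma'}\neq0$. This product is fixed by all $\theta_\tau$, so $\sigma=\sigma'$. Thus the lines $\C x_\sigma$ are the joint eigenspaces of the $\theta_\tau$. Consequently every ideal of $J$ is graded, $J$ is simple, and its center is $\C$.

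\emph{Step 2:} Apply Zelmanov's theorem. In an Albert algebra, $x_\tau^2=1$ forces the generic trace of $x_\tau$ to be odd. But for $\tau\neq0$, the element $x_\tau$ is conjugate to $-x_\tau$. So this case does not occur.

Suppose $J=\C\oplus Y$ is the algebra of a bilinear form on $Y$. For $\tau\neq0$, the element $x_\tau$ is not a scalar and has square $1$, so it lies in $Y$. The products of such elements are scalars, hence vanish for distinct indices. So $J=J(T\setminus\{0\})$.

\emph{Step 3:} Suppose that $J$ consists of the symmetric elements of $(A,*)$. We may assume that $J$ generates $A$. In $A$ we have $\theta_\tau(x)=x_\tau xx_\tau$, so the $x_\tau$ pairwise commute or anticommute.

Let $G$ be the group generated by them and by $\C^*$. Then $F=G/\C^*$ is an $\F_2$-vector space. The formula $g^*=(-1)^{q(g)}g$ defines a quadratic form on $F$, whose polar form gives the commutation signs. A symmetric element of $G$ lies in $J$ and is a joint eigenvector of the $\theta_\tau$, so it is proportional to some $x_\sigma$. Hence $T$ is identified with the set of zeros of $q$.

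Finally, a central extension of $F$ by $\C^*$ is determined by its commutators, because abelian extensions split. So $G$ has a section $\tau\mapsto y_\tau$ satisfying the relations of Section \ref{defs}, and $J=J(F,q)$.
\end{proof}

Lemmas \ref{cent}, \ref{type2} and \ref{type1} prove:

\begin{thm}\label{th2}
An integrable $\cL$ is isomorphic to $p^*\g$, where $p:\Lambda\to\Lambda/M$ is the projection and $\g$ is $\fsl(3)$, $\fsl(2,J(X))$ or $\fsl(2,J(F,q))$, with a standard gradation.
\end{thm}

\part{The non-integrable case}

\section{Germs of brackets}
In this part, $\alpha\in\Sigma$ is fixed, with $l(\alpha)=1$ and with elements $e_n$, $n\geq-1$, as in Lemma \ref{inj}. Set $\oL=\Lambda/\Z\alpha$. An element $\lambda\in\Lambda$ is determined by its class $\beta\in\oL$ and by $t=l(\lambda)$, and we write $\lambda=(\beta,t)$. Let $I$ be the set of $\beta$ such that $\cL_{(\beta,t)}\neq0$ for $t\gg0$. The other strings vanish for $t\gg0$, by Lemma \ref{ends}.

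A \emph{basis of degree $\delta$} for $\beta\in I$ is a family of non-zero vectors $v_t\in\cL_{(\beta,t)}$, $t\gg0$, such that
\[
[e_n,v_t]=(t+n\delta)\,v_{t+n}\qquad\text{for all }n\geq-1 .
\]
For $\beta=0$, the $e_t$ form a basis of degree $-1$. The family $(v_t)$ has degree $1$ if and only if $(tv_t)$ has degree $0$.

\begin{lemma}\label{dens}
Every $\beta\in I$ has such a basis. Its degree $\delta_\beta$ is unique, except for the ambiguity between $0$ and $1$. For a given degree, the basis is unique up to a scalar.
\end{lemma}
\begin{proof}
Take $u_t$ and $\kappa$ as in Lemma \ref{ends}. The relation $[e_{-1},e_2]=3e_1$ gives
\[
e_2u_t=\bigl(t(t+1)(t+2)-3\kappa t+C\bigr)u_{t+2}
\]
for a constant $C$. The elements $e_{-1},e_1,e_2$ generate all the $e_n$. Rescaling $v_t$ into $u_t$, one finds that a basis of degree $\delta$ exists if and only if $\kappa=\delta(\delta-1)$ and $C=C(\delta):=2\delta(1-\delta)(2-\delta)$.

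Apply the relation $6[e_2,[e_1,e_2]]-(\ad e_1)^3e_2=0$ to one vector $u_t$. The resulting coefficient is a polynomial in $\kappa$ and $C$, of degree $2$ in $C$, with leading term $-48C^2$. For $\kappa=\delta(\delta-1)$, it vanishes at $C(\delta)$ and at $C(1-\delta)$. Since
\[
C(\delta)-C(1-\delta)=2\delta(1-\delta)(1-2\delta),
\]
it equals $-48(C-C(\delta))(C-C(1-\delta))$ for generic $\delta$, hence for all $\delta$. This gives existence, and the last display gives uniqueness.
\end{proof}

Suppose $\beta,\gamma,\beta+\gamma\in I$. Choose bases for the three classes independently, of degrees $\delta_1,\delta_2,\delta_3$. The \emph{symbol} $P=P_{\beta,\gamma}$ is defined for $s,t\gg0$ by
\[
[v_{\beta,s},v_{\gamma,t}]=P(s,t)\,v_{\beta+\gamma,s+t}.
\]
If one of the three classes is not in $I$, set $P_{\beta,\gamma}=0$. Applying $e_n$ gives, for all $n\geq0$,
\begin{equation}\label{E}
(s+t+n\delta_3)P(s,t)=(s+n\delta_1)P(s+n,t)+(t+n\delta_2)P(s,t+n).
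\end{equation}

\begin{lemma}\label{rat}
For $s,t\gg0$, $P$ is a rational function, homogeneous of degree $k=\delta_3-\delta_1-\delta_2$. It is a polynomial if $\delta_1\neq1$, $\delta_2\neq1$ and $\delta_3\neq0$.
\end{lemma}
\begin{proof}
Set $\kappa_i=\delta_i(\delta_i-1)$.

\emph{Step 1:} Assume $(\kappa_1,\kappa_2)\neq(0,0)$. For $i,j\in\{0,1\}$, write \eqref{E} at $(s+i,\,t+j,\,n-i-j)$. These are four linear equations in
\[
X_j=P(s+n-j,t+j)\qquad\text{and}\qquad Y_i=P(s+i,t+n-i).
\]
Their other terms are the $P(s+i,t+j)$, with polynomial coefficients. With $a=s+n\delta_1$ and $b=t+n\delta_2$, the determinant is, up to sign,
\[
\Delta=\kappa_2\,a(a+1-2\delta_1)-\kappa_1\,b(b+1-2\delta_2).
\]
Fix $s=s_0\gg0$. Then $\Delta$ is a non-zero polynomial in $(t,n)$.

First fix $t$ as well, so that $\Delta\not\equiv0$, and solve for the $Y_i$. This shows that $P(s_0,\cdot)$ and $P(s_0+1,\cdot)$ are rational for large arguments. Then let $t$ vary and solve for $X_0$. This shows that, for $s,t\gg0$, $P$ agrees with a rational function $R$ outside the zeros of a non-zero polynomial. So $R$ satisfies \eqref{E} identically in $(s,t,n)$.

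\emph{Step 2:} Let $R$ be any rational solution of \eqref{E}. Differentiating at $n=0$ shows that $R$ is homogeneous of degree $k$. So its poles are lines $\ell=as+bt=0$. Such a pole gives the three terms of \eqref{E} poles along the planes $\ell=0$, $\ell+an=0$ and $\ell+bn=0$. A plane which occurs only once must be cancelled by the coefficient of its term. This leaves three possibilities: $\ell=s$ and $\delta_1=1$; $\ell=t$ and $\delta_2=1$; or $\ell=s+t$ and $\delta_3=0$.

In the situation of Step 1, $R$ is therefore regular for $s,t\gg0$. At any such point, \eqref{E} with $n$ large shows that $P=R$.

\emph{Step 3:} It remains to prove rationality when $\kappa_1=\kappa_2=0$. A change of bases allows us to take $\delta_1=\delta_2=0$ and $\delta_3\neq0$. Then $F=P/st$ satisfies
\[
(s+t+n\delta_3)F(s,t)=(s+n)F(s+n,t)+(t+n)F(s,t+n).
\]
For fixed $Z=s+t+n$, the right side is a function of $t$ plus a function of $s$. So the mixed second difference of $((1-\delta_3)(s+t)+\delta_3Z)F(s,t)$ vanishes for all large $Z$. Hence $F=f(s)+g(t)$.

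Substituting, we see that $(s+n)f(s+n)-(s+n(\delta_3-1))f(s)$ does not depend on $s$. Comparing $s$ and $s+1$ shows that the first difference of $xf(x)$ is an affine function. So $f$ is rational, and so is $g$.
\end{proof}

A symbol is \emph{Poisson} if $\delta_3=\delta_1+\delta_2+1$ and $P$ is proportional to $\delta_2s-\delta_1t$.

\begin{lemma}\label{groz}
Let $P\neq0$. The degrees can be chosen so that one of the following holds:
\begin{enumerate}
\item[(i)] $P$ is constant and $\delta_3=\delta_1+\delta_2$;
\item[(ii)] $P$ is Poisson;
\item[(iii)] $(\delta_1+\delta_2,\,\delta_3)$ is $(0,1)$, $(-1,1)$ or $(-4/3,5/3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the degrees so that $P$ is a polynomial. If $\delta_1=0$ and $s$ divides $P$, pass to $\delta_1=1$, which replaces $P$ by $P/s$. Do the same for $\delta_2$.

If now $\delta_1=0$, then $P(0,t)\neq0$, and \eqref{E} gives $(t+n\delta_3)t^k=(t+n\delta_2)(t+n)^k$. So $k=0$, or $k=1$ and $\delta_2=0$. The case $\delta_2=0$ is symmetric.

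Assume $\delta_1\delta_2\neq0$. Put $n=1$ and $s=-\delta_1$ in \eqref{E}:
\[
(t+\delta_2+k)P(-\delta_1,t)=(t+\delta_2)P(-\delta_1,t+1).
\]
By homogeneity and by symmetry, $P$ is proportional to each of
\[
\prod_{i=0}^{k-1}\bigl(\delta_1t-(\delta_2+i)s\bigr)\qquad\text{and}\qquad\prod_{j=0}^{k-1}\bigl(\delta_2s-(\delta_1+j)t\bigr).
\]
This settles $k\leq1$. For $i,j\geq1$, the $i$-th and $j$-th factors are proportional exactly when $\delta_1/j+\delta_2/i+1=0$. So the affine map $x\mapsto-(1+\delta_2x)/\delta_1$, which is not the identity, permutes $\{1,\frac12,\dots,\frac1{k-1}\}$.

For $k=2$ this means $\delta_1+\delta_2=-1$. For $k\geq3$ the map must be a reflection. The set is symmetric only for $k=3$, and then $\delta_1=\delta_2=-2/3$.
\end{proof}

The next lemma concerns elements whose weight need not be large. Let $x\in\cL_{(\nu,r)}$ with $r\neq0$, and suppose $\gamma,\gamma+\nu\in I$. For $t\gg0$, write $[x,v_{\gamma,t}]=f(t)\,v_{\gamma+\nu,t+r}$. Set $P=P_{\nu,\gamma}$.

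\begin{lemma}\label{small}
\begin{enumerate}
\item[(i)] If $P=0$, then $f(t)=0$ for $t\gg0$.
\item[(ii)] If $P=\delta_2s-\delta_1t$ and $\delta_2\notin\{0,1\}$, then $f(t)=C_xP(r,t)$ for $t\gg0$. The constant $C_x$ depends only on $x$ and on the basis for $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\gg0$ write $[e_n,x]=\chi(n)v_{\nu,r+n}$, with $\chi=0$ if $\nu\notin I$. For $n,t\gg0$, the Jacobi identity gives
\begin{equation}\label{D}
(t+r+n\delta_3)f(t)-(t+n\delta_2)f(t+n)=\chi(n)P(r+n,t).
\end{equation}
In case (i), fixing $t$ shows that $f$ is rational. So \eqref{D} holds identically, and $n=0$ gives $rf=0$.

In case (ii), fix $t$ and eliminate $f(t+n)$ between \eqref{D} at $(t,n)$ and at $(t+1,n-1)$. It follows that $\chi(n)-\phi(t,n)\chi(n-1)$ is rational in $n$, where
\[
\phi(t,n)=\frac{(t+n\delta_2)\,P(r+n-1,t+1)}{(t+1+(n-1)\delta_2)\,P(r+n,t)} .
\]
The factor $t+n\delta_2$ does not cancel, because $\delta_2\neq1$ and $\delta_2r\neq0$. So $\phi$ depends on $t$. Using two values of $t$, we see that $\chi$ is rational, and then so is $f$.

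Now \eqref{D} holds identically. As $P(r,t)\not\equiv0$, the function $\chi$ has no pole at $0$. Setting $n=0$ gives $rf(t)=\chi(0)P(r,t)$.
\end{proof}

\section{The degree function}
For $\nu,\gamma,\gamma'\in I$, the Jacobi identity becomes an identity of rational functions:
\begin{equation}\label{Jac}
\begin{split}
P_{\gamma,\gamma'}(s,t)P_{\nu,\gamma+\gamma'}(r,s+t)={}&P_{\nu,\gamma}(r,s)P_{\nu+\gamma,\gamma'}(r+s,t)\\
&+P_{\nu,\gamma'}(r,t)P_{\gamma,\nu+\gamma'}(s,r+t).
\end{split}
\end{equation}
Set $R=\{\beta\in I\mid P_{\beta,-\beta}\neq0\}$. Then $R=-R$.

\begin{lemma}\label{Rgen}
The set $R$ generates $\oL$.
\end{lemma}
\begin{proof}
Let $Q$ be the group generated by $R$. Let $I'$ consist of the $\gamma\in I\setminus Q$, and of the sums $\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2\notin Q$ and $P_{\gamma_1,\gamma_2}\neq0$. Then $0\notin I'$.

If $\gamma\in I'$ and $P_{\nu,\gamma}\neq0$, then $\nu+\gamma\in I'$. This is immediate unless both $\nu$ and $\gamma$ lie in $Q$. In that case $\gamma=\gamma_1+\gamma_2$ as above, and it follows from \eqref{Jac}.

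For $\gamma\in I$, let $\cE_\gamma$ be the space of germs at $t=+\infty$ of formal series $\sum_tc_tv_{\gamma,t}$. Then $\cE=\bigoplus_{\gamma\in I}\cE_\gamma$ is an $\cL$-module. By Lemma \ref{small}(i), $\cE'=\bigoplus_{\gamma\in I'}\cE_\gamma$ is stable under $\cL^\times$, hence under $\cL$.

Since $h$ acts non-trivially on $\cE/\cE'$, so does every non-zero homogeneous element. As $I\setminus I'\subset Q$, the class of every $\lambda\in S$ lies in $Q$.
\end{proof}

Fix $\beta\in R$. For $\gamma\in I$, set
\begin{align*}
A_\gamma&=P_{\beta,\gamma}(\xi,\zeta)\,P_{-\beta,\gamma+\beta}(\eta,\xi+\zeta),\\
B_\gamma&=P_{-\beta,\gamma}(\eta,\zeta)\,P_{\beta,\gamma-\beta}(\xi,\eta+\zeta).
\end{align*}
Then \eqref{Jac} gives
\begin{equation}\label{AB}
B_\gamma-A_\gamma=P_{\beta,-\beta}(\xi,\eta)\,\bigl(\zeta+\delta_\gamma(\xi+\eta)\bigr).
\end{equation}
A symbol is a product of integral powers of linear forms. Unique factorization therefore gives the following rule.

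\begin{enumerate}
\item[($*$)] In a linear factor of a non-zero $A_\gamma$, either $\eta$ is absent or $\xi$ and $\zeta$ have the same coefficient. In a linear factor of a non-zero $B_\gamma$, either $\xi$ is absent or $\eta$ and $\zeta$ have the same coefficient.
\end{enumerate}

\begin{lemma}\label{pair}
The degrees can be chosen so that $\delta_\beta+\delta_{-\beta}=-2$ and $P_{\beta,-\beta}$ is Poisson.
\end{lemma}
\begin{proof}
Here $\delta_3=-1$. By Lemma \ref{groz}, we only have to consider the case where $P_{\beta,-\beta}=1$ and $\delta_\beta+\delta_{-\beta}=-1$. Exchanging $\pm\beta$, we may assume that $\delta=\delta_\beta$ has real part $\leq-1/2$.

We have $B_\beta=\xi+\delta(\eta+\zeta)$, so \eqref{AB} gives $A_\beta=(1-\delta)(\xi-\zeta)\neq0$. Hence $P_{-\beta,2\beta}$ depends only on its second variable, and $P_{\beta,\beta}(\xi,\zeta)/(\xi-\zeta)$ depends only on $\xi+\zeta$. So the vectors $[v_{\beta,\xi},v_{\beta,\zeta}]/(\xi-\zeta)$ depend only on $\xi+\zeta$. A direct computation shows that they form a basis of degree $2\delta+1$ for $2\beta$.

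In this basis, $P_{\beta,\beta}=\xi-\zeta$ and $P_{-\beta,2\beta}=1-\delta$. Therefore $B_{2\beta}=(1-\delta)(\xi-\eta-\zeta)$, and
\[
A_{2\beta}=-3\delta\xi-(2+\delta)\eta-(2-\delta)\zeta .
\]
By ($*$), $\delta=-2$ or $\delta=1/2$. So $\delta=-2$ and $\delta_{-\beta}=1$. Passing to $\delta_{-\beta}=0$ turns $P_{\beta,-\beta}$ into $\eta$, which is Poisson.
\end{proof}

Let $I_0=\{\gamma\in I\mid\Re\delta_\gamma\leq-1\}$. On this set the degree is unambiguous. By Lemma \ref{pair}, for each $\beta\in R$ one of $\pm\beta$ lies in $R_0=R\cap I_0$.

\begin{lemma}\label{step}
For $\beta\in R_0$ and $\gamma\in I_0$, the symbol $P_{\beta,\gamma}$ is non-zero and Poisson. In particular $\beta+\gamma\in I_0$.
\end{lemma}
\begin{proof}
Set $d=\delta_\gamma$, and choose the degrees as in Lemma \ref{pair}. If $A_\gamma=0$, then $\zeta+d(\xi+\eta)$ is a factor of $B_\gamma$, against ($*$). So $P_{\beta,\gamma}$ and $P_{-\beta,\gamma+\beta}$ are non-zero. By Lemma \ref{groz}, $P_{\beta,\gamma}$ is Poisson or constant. Suppose that it is constant, so that $\delta_{\gamma+\beta}=d+\delta_\beta$.

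Then $P_{-\beta,\gamma+\beta}$ is homogeneous of degree $2$. Its last two degrees have real part $\leq-1$. By Lemma \ref{groz}, this forces $\delta_{-\beta}=0$, and this symbol becomes Poisson on passing to $\delta_{-\beta}=1$. Make this change. Then $\delta_\beta=-2$, and we may normalize $P_{\beta,-\beta}=1$. For some $c\neq0$,
\[
A_\gamma=c\bigl((d-2)\eta-\xi-\zeta\bigr),\qquad B_{\gamma+\beta}=c\bigl((d-2)\eta-\zeta\bigr).
\]
By \eqref{AB},
\begin{align*}
B_\gamma&=(d-c)\xi+(d+c(d-2))\eta+(1-c)\zeta,\\
A_{\gamma+\beta}&=-(d-2)\xi+(c-1)(d-2)\eta-(c+1)\zeta .
\end{align*}
Rule ($*$) gives $c\in\{d,-1\}$ from the first line, and $c\in\{1,d-3\}$ from the second. This is impossible, as $d\neq1,2$.
\end{proof}

Let $\Theta\subset\oL$ be the monoid generated by $R_0$. By Lemmas \ref{Rgen} and \ref{step}, we have $\Theta\subset I_0$ and $\Theta-\Theta=\oL$, and $\gamma\mapsto\delta_\gamma+1$ is additive on $\Theta$. So this function extends to an additive function $w$ on $\oL$, which we also regard as a function on $\Lambda$.

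\section{The embedding}

\begin{lemma}\label{cocycle}
The bases for the classes in $\Theta$ can be scaled so that $P_{\gamma,\gamma'}=\delta_{\gamma'}s-\delta_\gamma t$ for all $\gamma,\gamma'\in\Theta$.
\end{lemma}
\begin{proof}
By Lemma \ref{groz}, $P_{\gamma,\gamma'}=c(\gamma,\gamma')(\delta_{\gamma'}s-\delta_\gamma t)$, where $c$ is symmetric and $c(0,\gamma)=1$. Since $\delta_\gamma\delta_{\gamma'}\neq0$, the coefficient of $r^2$ in \eqref{Jac} gives
\[
c(\gamma,\nu)\,c(\gamma+\nu,\gamma')=c(\nu,\gamma')\,c(\gamma,\nu+\gamma').
\]
So $\epsilon_\gamma\epsilon_{\gamma'}=c(\gamma,\gamma')\epsilon_{\gamma+\gamma'}$ defines a commutative associative algebra with basis $(\epsilon_\gamma)_{\gamma\in\Theta}$.

For $\beta\in R_0$, multiplication by $\epsilon_\beta$ is injective, by Lemma \ref{step}. Every $\epsilon_\gamma$ is a multiple of a product of such elements, so $c$ never vanishes. The non-zero homogeneous elements thus form a cancellative monoid. Its group of fractions is an abelian extension of $\oL$ by $\C^*$, and a splitting provides the scaling.
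\end{proof}

Keep these bases. For $\nu\in\oL$, set $\Theta_\nu=\Theta\cap(\Theta-\nu)$. This set is not empty, and $\Theta_\nu+\Theta\subset\Theta_\nu$.

\begin{lemma}\label{allnu}
Let $\nu\in I$. Either $P_{\nu,\gamma}=0$ for all $\gamma\in\Theta_\nu$, or $\nu$ has a basis of degree $\delta_\nu=w(\nu)-1$ for which $P_{\nu,\gamma}=\delta_\gamma s-\delta_\nu t$ for all $\gamma\in\Theta_\nu$.
\end{lemma}
\begin{proof}
Suppose that one of these symbols is non-zero, and set $\omega=w(\nu)$. By Lemma \ref{groz}, $\omega-1$ or $\omega$ is a possible degree for $\nu$. Let $\gamma,\gamma'\in\Theta_\nu$ have degrees $\delta,\delta'$.

If $\omega-1$ is possible, choose it. Then $P_{\nu,\gamma}=c(\gamma)(\delta s-\delta_\nu t)$. This includes the case of a symbol which is constant for $\delta_\nu=\omega=1$. The coefficient of $r^2$ in \eqref{Jac} gives $c(\gamma)=c(\gamma')$, and it remains to rescale the basis.

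Otherwise $\delta_\nu=\omega\neq1$, and each $P_{\nu,\gamma}$ is a constant $c(\gamma)$. Then \eqref{Jac} reads
\begin{align*}
c(\gamma+\gamma')(\delta's-\delta t)={}&c(\gamma)\bigl(\delta'(r+s)-(\delta+\omega)t\bigr)\\
&+c(\gamma')\bigl((\delta'+\omega)s-\delta(r+t)\bigr).
\end{align*}
The coefficient of $r$ gives $c(\gamma)=C\delta_\gamma$ for a constant $C$. The coefficient of $s$ then gives $C(1-\omega)=0$. So all the symbols vanish, a contradiction.
\end{proof}

Set $\delta(\lambda)=w(\lambda)-1$ and $\pi=(u,v)=(l-w,-w):\Lambda\to\C^2$. Note that $\pi(\alpha)=(1,0)$. Writing $E_\lambda$ for $E_{\pi(\lambda)}\otimes e^\lambda$, the bracket of $\pi^*\cP$ is
\begin{equation}\label{br}
[E_\lambda,E_\mu]=c(\lambda,\mu)E_{\lambda+\mu},\qquad c(\lambda,\mu)=l(\lambda)\delta(\mu)-\delta(\lambda)l(\mu).
\end{equation}
We have $\pi(\lambda)=-\rho$, respectively $-2\rho$, exactly when $(l(\lambda),\delta(\lambda))$ is $(0,0)$, respectively $(0,1)$.

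\begin{lemma}\label{embed}
The algebra $\cL$ is isomorphic to a graded subalgebra of $\pi^*(\cP/\C)$.
\end{lemma}
\begin{proof}
Call a subset of $\Lambda$ \emph{large} if, for some $\gamma_0\in\Theta$ and for each $\gamma\in\gamma_0+\Theta$, it contains all $(\gamma,t)$ with $t\gg0$. The large sets form a filter, which is invariant under translations because $\Theta-\Theta=\oL$.

Let $\mathcal O_\lambda$ be the space of germs, along this filter, of operators $v_\mu\mapsto f(\mu)v_{\mu+\lambda}$. Then $\mathcal O=\bigoplus_\lambda\mathcal O_\lambda$ is a graded associative algebra. The adjoint action defines a graded Lie algebra morphism $\cL\to\mathcal O$. It does not kill $h$, so it is injective.

By \eqref{br}, $E_\lambda\mapsto c(\lambda,\cdot)$ defines a morphism $\pi^*\cP\to\mathcal O$. Its kernel is spanned by the $E_\lambda$ with $\pi(\lambda)=-\rho$. By Lemmas \ref{allnu} and \ref{small}, its image contains the image of $\cL^\times$. Since $\cL^\times$ generates $\cL$, the lemma follows.
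\end{proof}

\section{End of the proof}\label{end}

\begin{thm}\label{th3}
A non-integrable $\cL$ is isomorphic to some $W_\pi$, $W^+_\pi$ or $H_\pi$.
\end{thm}
\begin{proof}
By Lemma \ref{embed}, it is enough to determine $S$. As $\cL$ is perfect, $\pi(S)$ contains neither $-\rho$ nor $-2\rho$.

\emph{Step 1:} We claim that either $I=\oL$, or $w(\oL)=\Z$ and $I=\{\gamma\mid w(\gamma)\leq1\}$.

For $\mu\in S$ and $n\gg0$, we have $c(n\alpha,\mu)=l(\mu)+n\delta(\mu)\neq0$. So $I$ is the image of $S$ in $\oL$. By \eqref{br}, the sum of two classes of $I$ is in $I$, unless both have $w=1$. The set $R'=I\cap-I$ generates $\oL$, by Lemma \ref{Rgen}.

Suppose $w(\beta)\notin\{0,\pm1\}$ for some $\beta\in R'$. Then $I\pm\beta\subset I$. Let $\gamma\in I$ and $\nu\in R'$. One of $\gamma$ and $\gamma+\beta$ has $w\neq1$, so $\gamma+\nu\in I$. Hence $I=\oL$.

Suppose instead that $w(R')\subset\{0,\pm1\}$. Write a class $\gamma$ with $w(\gamma)\leq1$ as a sum of elements of $R'$, arranged by increasing $w$. All proper partial sums have $w\leq0$, so $\gamma\in I$. A class $\gamma\in I$ with $w(\gamma)\geq2$ would then belong to $R'$, which is excluded. This proves the claim.

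\emph{Step 2:} Assume $\cL_{-2\alpha}\neq0$. By Lemma \ref{inj}, $-n\alpha\in S$ for all $n>0$. Let $\mu$ have its class in $I$, with $\pi(\mu)\neq-\rho,-2\rho$. For $n\gg0$, we have $\mu+n\alpha\in S$ and
\[
c(-n\alpha,\mu+n\alpha)=l(\mu)+n(1-\delta(\mu))\neq0 .
\]
So $\mu\in S$. By Step 1, $\cL$ is $W_\pi$ or $W_\pi^+$.

\emph{Step 3:} Assume $\cL_{-2\alpha}=0$. By Lemma \ref{bounded}, applied to $-\alpha$, the operator $\ad E_{-\alpha}$ is locally nilpotent. Since $c(-\alpha,\mu)=u(\mu)+1$, it follows that $u(S)\subset\Z_{\geq-1}$, and so $u(\Lambda)=\Z$. Descending from large weights, we reach every $\mu$ whose class is in $I$ and which satisfies $u(\mu)\geq-1$ and $\pi(\mu)\neq-\rho$.

If $I\neq\oL$, then $\pi(\Lambda)=\Z^2$ and $\cL=H_\pi$. If $I=\oL$, the automorphism $f(x,y)\mapsto-f(y,x)$ of $\cP$ identifies $\cL$ with $W^+_{\pi'}$, where $\pi'=(v,u)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
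We return to the original group $\Lambda$. Let $\widetilde\Lambda\subset\Lambda\times\C$ be the group introduced in Section \ref{conv}. The projection $\widetilde\Lambda\to\Lambda$ is onto, and it is injective on the support.

In the non-integrable case, Theorem \ref{th3} shows that every element of $\widetilde\Lambda$ is a difference of two elements of the support. So $\widetilde\Lambda=\Lambda$, and $\cL$ is in the list (a). In the integrable case, $M$ lies in $\Lambda\times\{0\}$. The algebra $\g$ of Lemma \ref{cent} is then graded by $\Lambda/M$, with the same homogeneous lines, and $\cL=p^*\g$. By Theorem \ref{th2}, $\cL$ is in the list (b).

Conversely, we check that the algebras of the list are simple graded. It suffices to show that $\cL^\times$ generates $\cL$ and that every non-zero graded ideal contains $h$.

For (b), both facts follow from three properties of $\g$: we have $\g^0=[\g^1,\g^{-1}]$, the action of $\g^0$ on $\g^1$ is faithful, and each standard line with $l\neq0$ brackets with the opposite line onto $\C h$.

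For (a), set $l=u-v$ and choose $\mu$ with $l(\mu)\neq0$. Require moreover $v(\mu)=1$ for $W_\pi^+$, and $\pi(\mu)=(0,1)$ for $H_\pi$. If $\pi(\lambda)=k\rho$, then
\[
[E_\mu,E_{\lambda-\mu}]=-(k+2)l(\mu)E_\lambda,\qquad[E_\mu,E_\lambda]=-(k+1)l(\mu)E_{\lambda+\mu}.
\]
The first formula shows that $\cL^\times$ generates $\cL$.

Since $[E_\lambda,E_{-\lambda}]=-2l(\lambda)E_0$, it remains to find, in any non-zero graded ideal, an $E_\lambda$ with $l(\lambda)\neq0$ and $-\lambda\in S$. For $W_\pi$, the second formula does this. For $W^+_\pi$, first apply $\ad E_{-\mu}$ until $v\leq0$, and then use the second formula if $l=0$. For $H_\pi$, brackets with $x$ and $y$ reduce any monomial to $x$ or $y$.
\end{proof}

\begin{proof}[Proof of the Corollary]
In the list (a), only the $W_\pi$ with $2\rho\notin\pi(\Lambda)$ have full support. Consider an algebra of full support in the list (b), and write it as $p^*\g$ with $Q=\Lambda/M$. Let $V\subset Q$ be the group generated by $T$, so that $2V=0$.

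In type $1$, the sets $T+T$, $a+T$ and $-a+T$ form a partition of $Q$. We have $a\notin V$, since otherwise $a=-a$. Hence $V=T+T$. If $2a=\sigma+\tau$ with $\sigma,\tau\in T$, then $a+\sigma=-a+\tau$, which is impossible. So $2a\notin V$, and therefore $a+V=a+T$. Thus $T=V$, which forces $V=0$ by the definition of $M$. So $\g=\fsl(2)$ and $Q=\Z/3\Z$.

In type $2$, the group $Q$ consists of the eight distinct elements $0$, $\eta$, $\pm a$, $\pm a+\eta$, $\pm2a+\eta$. In particular $4a\neq0$, so $Q=\Z/8\Z$.
\end{proof}

\end{document}
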